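\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ex}[1]{[\![ #1]\!]}

\begin{document}

\title{Minimal dissipation of hidden pumps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the least entropy production with which a hidden, periodically driven pump can generate prescribed transition rates between two states of a kinetic network. If the period is $\tau$ and the mean escape rates of the hidden states are at most $\Gamma$, the real entropy production of the pump is at least the coarse grained one divided by $1+(\Gamma\tau/\pi)^2$. This holds for any number of hidden states, for any protocol, and arbitrarily far from equilibrium. We construct pumps, driven only through their energies and barriers, that approach the bound for every $\Gamma\tau$ and every choice of rates. The optimal dissipation thus decays as the inverse square of the time scale separation. From these results we obtain the exact efficiency limits of a synthetase and of a rotatory motor at finite driving speed, as well as a sharp bound on the effective affinity of currents in periodically driven networks.
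\end{abstract}

\maketitle

\section{Introduction}

The dissipation of a molecular machine is commonly estimated from the fluxes between those of its states that can be observed \cite{Schnakenberg,Seifert}. For autonomous machines such estimates are lower bounds \cite{Esposito12}. Esposito and Parrondo showed that they can be too high when a time-dependent driving is hidden together with some of the states \cite{EP}. Building on adiabatic ratchets \cite{Parrondo98}, they designed a pump that appears to the observer as a dissipative Poissonian edge, although it produces no entropy. This requires the hidden states to relax infinitely fast compared with the driving. At finite speed they examined one protocol numerically, and the question of how little a hidden pump can dissipate was left open.

Periodic driving has since been compared with steady driving in several ways. It can reproduce the mean currents of any steady state, at arbitrarily small cost if the rates are unbounded \cite{Raz}, and it can violate the thermodynamic uncertainty relation \cite{clocks}. The relations that survive require a time-symmetric protocol \cite{Proesmans}, replace the entropy production by another functional \cite{BCFG,KSP}, or involve the response to a change of frequency \cite{KS}. Estimators based on individual microscopic transitions or on time-resolved correlations are also available \cite{estimators}. Speed limits and optimal transport give the minimal dissipation at fixed dynamical activity or mobility \cite{SFS,OT}, but the observed rates of a hidden pump fix neither of these.

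Two results are closest to ours. Macieszczak, Brandner and Garrahan showed that, in linear response, broken time reversal weakens the uncertainty relation by a factor set by the asymmetry of the Onsager matrix \cite{MBG}. For periodic machines they bounded this factor in terms of the fastest relaxation rate, and obtained a lower bound that vanishes as the square of the driving frequency. Raghu and Neri showed that, for time-independent rates, a current times its effective affinity never exceeds the entropy production \cite{RN}.

In this paper we solve the finite speed problem for hidden pumps. We prove that the real entropy production of a pump can be smaller than the coarse grained one by at most the factor
\begin{equation}\label{K}
K=1+\left(\frac{\Gamma\tau}{\pi}\right)^2 ,
\end{equation}
where $\tau$ is the period and $\Gamma$ bounds the mean escape rates of the hidden states. Neither linear response nor slow driving is assumed. We also prove that this factor can be approached for all values of $\Gamma\tau$ and of the observed rates. The autonomous inequality and the reversible pump of Ref.~\cite{EP} correspond to the two limits $K\to1$ and $K\to\infty$.

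\section{Thermodynamics of driven networks with hidden states}

We set Boltzmann's constant to one and consider a finite network at temperature $T$. The rate $w_{xy}(t)$ of jumps from $y$ to $x$ is bounded, piecewise continuous and $\tau$-periodic. At any instant an edge is either closed or open in both directions, in which case
\begin{equation}\label{ldb}
T\ln\frac{w_{xy}}{w_{yx}}=E_y-E_x+F_{xy}.
\end{equation}
Here $E_x$ are the energies and $F_{xy}$ the non-conservative forces. We assume that the edges which are open during part of the period form a connected graph. The master equation
\begin{equation}\label{master}
\dot p_x=\sum_y\left(f_{xy}-f_{yx}\right),\qquad f_{xy}=w_{xy}p_y,
\end{equation}
then has a unique normalized periodic solution, which is strictly positive. We always work in this state and write $\av{\cdot}$ for the average over a period. The mean entropy production rate of an edge is \cite{Schnakenberg}
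\begin{equation}\label{edge}
\sigma_{xy}=\Big\langle (f_{xy}-f_{yx})\ln\frac{f_{xy}}{f_{yx}}\Big\rangle .
\end{equation}
The sum over all edges is $\sigma_{\rm tot}$, and $T\sigma_{\rm tot}$ is the net mean power supplied by the driving and the non-conservative forces.

A \emph{pump} is a set $H$ of hidden states that connects two observable states, $1$ and $2$, and has no edge to any other state outside $H$. The edges of the pump are those with at least one end in $H$. Its real entropy production $\sigma$ is the sum of (\ref{edge}) over these edges. The only kinetic constraint that we impose is
\begin{equation}\label{Gamma}
\av{\gamma_x}\le\Gamma\quad\text{for all }x\in H,\qquad \gamma_x=\sum_y w_{yx}.
\end{equation}

An \emph{excursion} is a piece of trajectory that begins with a jump into $H$ and ends with the next jump out of $H$. Let $\nu_+$ be the mean number per unit time of excursions leading from $1$ to $2$, and $\nu_-$ that of excursions leading from $2$ to $1$. An observer who counts these events assigns to the pump the effective rates
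\begin{equation}\label{weff}
w^{\rm eff}_{21}=\nu_+/\av{p_1},\qquad w^{\rm eff}_{12}=\nu_-/\av{p_2},
\end{equation}
and the current, affinity and entropy production
\begin{equation}\label{cg}
J=\nu_+-\nu_-,\qquad A=\ln\frac{\nu_+}{\nu_-},\qquad \sigma^{\rm cg}=JA .
\end{equation}
Excursions that return to their origin transfer no probability, so $J$ is also the real mean current from the pump into state $2$.

We consider networks whose observable states are joined by ordinary edges, with constant rates, and by pumps with disjoint sets of hidden states. Replacing each pump by an edge with the rates (\ref{weff}) defines the coarse grained chain. We denote its stationary distribution by $p^{\rm st}_i$ and its stationary entropy production by $\sigma^{\rm cg}_{\rm tot}$, parallel edges being counted separately. The part of $\sigma^{\rm cg}_{\rm tot}$ due to the ordinary edges is called $\sigma_0$. Averaging (\ref{master}) over a period shows that
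\begin{equation}\label{P}
\av{p_i}=P\,p_i^{\rm st},
\end{equation}
where $P$ is the mean probability of being in an observable state.

These definitions involve no approximation. The regime of Ref.~\cite{EP}, which we call Poissonian, is the one in which the period and the excursions are short on the time scale of the coarse grained chain and $P\to1$. The observer then sees that chain. The result of Ref.~\cite{EP} is that $\sigma_{\rm tot}$ can be lowered to $\sigma_0$ if, in addition, $\Gamma\tau\to\infty$.

\section{Inducing Poissonian transitions with a sliding pump}\label{sec:pump}

We now build a pump that operates at a given finite value of $\Gamma\tau$. Consider first two infinite rows of sites $(n,+)$ and $(n,-)$, $n\in\mathbb Z$. Let $s(t)$ be a periodic, integer-valued step function, not identically zero, with $\av{s}=0$ and $|s|\le s_0$. At time $t$ the only open edges are those joining $(n,+)$ to $(n+s(t),-)$, so that the rows slide back and forth along each other. With symmetric rates this is a two-layer model of Taylor dispersion in an oscillating flow \cite{Taylor}.

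We bias the jumps as follows. Define periodic functions $q$ and $m$ by
\begin{equation}
\dot q=-\Gamma s,\qquad \av{q}=0,\qquad m=s/2-q ,
\end{equation}
and let the rate from a site of row $\pm$ to its current partner be
\begin{equation}\label{wpm}
w_\pm=\Gamma(1\pm\epsilon m),
\end{equation}
with $\epsilon>0$ small. Since $\av{m}=0$, every mean escape rate equals $\Gamma$. The unnormalized occupations $p_\pm=1\pm\epsilon q$ give the fluxes
\begin{equation}\label{fpm}
f_\pm=w_\pm p_\pm=\Gamma\left(1\pm\epsilon s/2+\epsilon^2mq\right).
\end{equation}
They solve (\ref{master}) exactly, because $f_+-f_-=\Gamma\epsilon s=-\epsilon\dot q$.

To obtain a pump, keep the $2N$ sites with $1\le n\le N$ as hidden states, where $N>s_0$. Merge the sites with $n\le0$ into state $1$ and those with $n>N$ into state $2$. The rates out of $1$ and $2$ will be chosen so that the fluxes entering $H$ are still given by (\ref{fpm}), and the hidden occupations then remain $p_\pm$. Each hidden state has exactly one open edge at any time. We can therefore satisfy (\ref{ldb}) by adjusting the hidden energies, with $F_{xy}=0$ or with any prescribed forces, and set the magnitude of the rates through the barriers.

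At time $t$ the pump has $N+|s|$ open edges. Of these, $|s|$ end in state $2$, and each carries the current $\Gamma\epsilon|s|$ towards it. Hence, for $\epsilon$ of order $1/N$,
\begin{equation}\label{Jsigma}
J=\Gamma\epsilon\av{s^2},\qquad \sigma=JN\epsilon\,[1+O(N^{-1})].
\end{equation}
Here and below, the error terms in $N$ refer to $N\to\infty$ at fixed $s(t)$, $\Gamma$ and $\tau$.

We next calculate the affinity seen by the observer. Let $u(t)$ be the periodic solution of $\dot u=\Gamma(2u-s)$, and give site $(n,\pm)$ the coordinate $X=n\pm u(t)$. A jump out of row $\pm$ changes $X$ by $\pm b$, where
\begin{equation}\label{b}
b=s-2u=-\dot u/\Gamma .
\end{equation}
The drift of $X$ is $\pm(\dot u+w_\pm b)=\Gamma\epsilon mb$ in both rows. An integration by parts gives $\av{qb}=-\av{su}$, so that
\begin{equation}\label{mb}
\av{mb}=\av{s^2}/2 .
\end{equation}
Now consider the function $r=\exp[-\alpha X+\alpha^2v(t)]$, with $\alpha$ of order $\epsilon$. For a site $x$ with partner $y$, a Taylor expansion yields
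\begin{equation}\label{drift}
\frac{\dot r_x+w_{yx}(r_y-r_x)}{r_x}
=\alpha^2\dot v-\Gamma\alpha\epsilon mb+\frac{\Gamma\alpha^2b^2}{2}+O(\epsilon^3).
\end{equation}
We fix a number $a>0$ and choose
\begin{equation}\label{choice}
\alpha=\frac aN,\qquad \epsilon=\frac{\alpha}{\kappa},\qquad \kappa=\frac{\av{s^2}}{\av{b^2}} .
\end{equation}
By (\ref{mb}), the equation $\dot v=\Gamma(mb/\kappa-b^2/2)$ has a periodic solution. With this $v$, the right-hand side of (\ref{drift}) is $O(N^{-3})$.

Every excursion starts from a definite site outside $H$ on the infinite rows and ends at another such site. Let $Z$ be the final value of $r$ divided by its initial value. We write $\ex{\cdot}$ for the mean, per unit time, of a sum over excursions, and evaluate two such sums.

The entry jumps contribute $O(N^{-2})$ to $\ex{Z-1}$. Indeed, each end of the pump has $|s|$ entry edges with flux $\Gamma+O(N^{-1})$, and the jumps of $X$ at the two ends are opposite, so the terms of order $1/N$ cancel. By Dynkin's formula, the rest of $\ex{Z-1}$ is the drift of $r$ accumulated inside $H$, divided by the initial value of $r$. The total occupation of $H$ is $2N$, and $r$ is bounded above and below uniformly in $N$ on all the sites involved. Thus
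\begin{equation}\label{Z1}
\ex{Z-1}=O(N^{-2}).
\end{equation}
The sum $\ex{-\ln Z}$ is the mean net flux into $H$ through the boundary edges, each weighted by $\ln r$ at its outer site. These net fluxes are $O(N^{-1})$, while $\ln r=O(N^{-1})$ at the left end and $\ln r=-a+O(N^{-1})$ at the right end. Thus
\begin{equation}\label{Z2}
\ex{-\ln Z}=Ja+O(N^{-2}).
\end{equation}

Returning excursions occur at a rate $O(1)$ and have $Z-1-\ln Z=O(N^{-2})$. The others have $Z=e^{\mp a}+O(N^{-1})$. Adding (\ref{Z1}) and (\ref{Z2}) therefore gives
\begin{equation}
\sum_\pm\nu_\pm\left[e^{\mp a}-1\pm a+O(N^{-1})\right]=Ja+O(N^{-2}).
\end{equation}
Both brackets have positive limits and $J=O(N^{-1})$, so $\nu_\pm=O(N^{-1})$. Subtracting $a(\nu_+-\nu_-)=Ja$ leaves
\begin{equation}
(1-e^{-a})(\nu_-e^{a}-\nu_+)=O(N^{-2}).
\end{equation}
Since $\nu_+\ge J=\Gamma a\av{b^2}/N$, we obtain $A=a+O(N^{-1})$. Together with (\ref{Jsigma}) and (\ref{choice}), this shows that
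\begin{equation}\label{kappa}
\sigma=\frac{\sigma^{\rm cg}}{\kappa}\,[1+O(N^{-1})].
\end{equation}

It remains to make $\kappa$ large. By (\ref{b}), the $k$th Fourier coefficients of $b$ and $s$, $k\neq0$, are related by
\begin{equation}
|b_k|^2=\frac{|s_k|^2}{1+(\Gamma\tau/\pi k)^2}.
\end{equation}
A pure first harmonic would give $\kappa=K$. We take for $s(t)$ the integer nearest to $s_0\cos(2\pi t/\tau)$, with $s_0$ a positive integer. The rounding error is at most $1/2$, and the map $s\mapsto b$ does not increase the mean square. The triangle inequality then gives
\begin{equation}\label{round}
K\left(\frac{\sqrt2\,s_0-1}{\sqrt2\,s_0+\sqrt K}\right)^2\le\kappa\le K ,
\end{equation}
so that $\kappa\to K$ as $s_0\to\infty$.

The pump can be tuned to any prescribed $\nu_+>\nu_->0$. The affinity $A$ is continuous in $a$, and the errors above are uniform for $a$ in compact subsets of $(0,\infty)$. For large $N$, some $a$ therefore yields exactly the desired affinity. Multiplying all occupations and fluxes by a constant $c$ then sets the current. The case $\nu_+<\nu_-$ follows by reflection, and $\nu_+=\nu_-$ is obtained at no cost with $\epsilon=0$.

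Finally, we insert such pumps in a prescribed coarse grained chain, tuning each to $\nu_+=w_{21}^{\rm eff}p_1^{\rm st}$ and $\nu_-=w_{12}^{\rm eff}p_2^{\rm st}$. Let $g_i(t)$ be the net flow from the pumps into the observable state $i$, and let $W_0$ be the rate matrix of the ordinary edges. Stationarity of the chain means that $W_0p^{\rm st}+\av{g}=0$. The master equation is thus solved by $p=p^{\rm st}+\delta$, where
\begin{equation}
\dot\delta=W_0\delta+g-\av{g},\qquad \av{\delta}=0 .
\end{equation}
A periodic solution exists because a rate matrix has no nonzero imaginary eigenvalue.

Let $\tau\to0$ at fixed $\Gamma\tau$, $s_0$ and $N$. The pump fluxes are then fixed functions of $t/\tau$, whereas $c$ and $\delta$ are $O(\tau)$. For small $\tau$ we have $p_i>0$, and we define the rates from $i$ into $H$ as the required fluxes divided by $p_i(t)$. Normalization multiplies all probabilities and fluxes by a common factor $1+O(\tau)$, so the effective rates (\ref{weff}) are exactly the prescribed ones. Excursions occur at a bounded rate and last a time $O(\tau)$. Those that lead from $1$ to $2$ start at a $\tau$-periodic rate whose mean tends to $w^{\rm eff}_{21}$, and likewise in the other direction. The limit is therefore Poissonian, and the entropy production of the ordinary edges tends to $\sigma_0$.

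Taking $\tau\to0$, then $N\to\infty$, and then $s_0\to\infty$, we arrive at our first main result. For every coarse grained chain and every value of $\Gamma\tau$, sliding pumps reproduce the chain with
\begin{equation}\label{result1}
\sigma_{\rm tot}\;\longrightarrow\;\sigma_{\min}\equiv\sigma_0+\frac{\sigma^{\rm cg}_{\rm tot}-\sigma_0}{K}.
\end{equation}

\section{Bounding the coarse grained entropy production by the real one}\label{sec:bound}

We now show that no pump does better. The argument has two parts. We first bound $\sigma^{\rm cg}-\sigma$ by a sum of terms that measure how much each hidden occupation oscillates. We then show that each of these oscillations requires a definite amount of entropy production.

Consider an arbitrary pump. In this section sums run only over its edges. Let $h_x(t)$ be the probability that the system, being in $x\in H$ at time $t$, next leaves $H$ through state $2$, and set $h_1=0$ and $h_2=1$. Then $h$ is periodic and
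\begin{equation}\label{nuh}
\nu_+=\sum_y\av{f_{y1}h_y},\qquad \nu_-=\sum_y\av{f_{y2}(1-h_y)} .
\end{equation}
Define the positive function $r_x=1+(e^{-A}-1)h_x$, for which $r_1=1$ and $r_2=e^{-A}$, and let $z_{yx}=r_y/r_x$. The backward equation for $h$ gives
\begin{equation}\label{back}
\sum_yw_{yx}(z_{yx}-1)=-\frac{d}{dt}\ln r_x,\qquad x\in H,
\end{equation}
while (\ref{nuh}) and the definition of $A$ give
\begin{equation}\label{term}
\sum_{i=1,2}\sum_y\av{f_{yi}(z_{yi}-1)}=\sum_\pm\nu_\pm(e^{\mp A}-1)=0 .
\end{equation}

For each hidden state choose a constant $C_x>\max_tp_x(t)$, and put
\begin{equation}\label{R}
R_x=\frac{C_x-p_x}{p_x},\qquad R_1=R_2=1 .
\end{equation}
The motivation is that the occupations $C_x-p_x$ obey the continuity equation with all currents reversed. Trial occupations of this affine form were used in Ref.~\cite{KSP} to bound the large deviations of periodic chains. We will only need the inequality $\ln y\le y-1$. With $y=R_xf_{yx}z_{yx}/f_{xy}$, it gives on every open edge
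\begin{equation}\label{fenchel}
f_{xy}\ln z_{yx}\le f_{xy}\ln\frac{f_{xy}}{R_xf_{yx}}-f_{xy}+R_xf_{yx}z_{yx}.
\end{equation}

We sum (\ref{fenchel}) over ordered pairs $(x,y)$ and average over a period. By (\ref{master}), the left-hand side becomes
\begin{equation}\label{lhs}
JA-\sum_{x\in H}\av{\dot p_x\ln r_x}.
\end{equation}
In the last term on the right we write $z_{yx}=1+(z_{yx}-1)$. Equations (\ref{back}) and (\ref{term}) and an integration by parts give
\begin{align}
\sum_{x,y}\av{R_xf_{yx}(z_{yx}-1)}&=-\sum_{x\in H}\Big\langle (C_x-p_x)\frac{d\ln r_x}{dt}\Big\rangle\nonumber\\
&=-\sum_{x\in H}\av{\dot p_x\ln r_x},
\end{align}
which cancels the sum in (\ref{lhs}). The outflow of a hidden state is $\gamma_xp_x$ and its inflow is $\gamma_xp_x+\dot p_x$. The remaining terms on the right therefore add up to
\[
\sigma+\sum_{x\in H}\av{\gamma_xp_x(R_x-1)-(\gamma_xp_x+\dot p_x)\ln R_x}.
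\]
Here $\av{\dot p_x\ln R_x}=0$, since $R_x$ is a function of $p_x$ alone. We conclude that
\begin{equation}\label{step1}
\sigma^{\rm cg}\le\sigma+\sum_{x\in H}\av{\gamma_x\,U(p_x;C_x)},
\end{equation}
where
\begin{equation}\label{U}
U(p;C)=p\ln\frac{p}{C-p}+C-2p .
\end{equation}
On $(0,C)$ this function is strictly convex, with $U''=C^2/[p(C-p)^2]$, and it takes its minimum value $0$ at $p=C/2$.

We turn to the second part. Fix a hidden state $x$, and let $\sigma_x=\sum_y\sigma_{xy}$ be the entropy production of its edges. We will show that $C_x$ can be chosen so that
\begin{equation}\label{step2}
\av{\gamma_xU(p_x;C_x)}\le\frac{(\Gamma\tau)^2}{2\pi^2}\,\sigma_x .
\end{equation}
For small oscillations and a constant escape rate, this follows from Wirtinger's inequality. We need it for oscillations of any size.

Let $p_{\min}$ and $p_{\max}$ be the extreme values of $p_x(t)$. If they coincide, $C_x=2p_x$ gives $U=0$ and there is nothing to prove. Otherwise, $U(p_{\max};C)-U(p_{\min};C)$ tends to $+\infty$ as $C\downarrow p_{\max}$ and is negative at $C=2p_{\max}$. We choose $C_x=C$ where it vanishes, so that
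\begin{equation}
U(p_{\min})=U(p_{\max})\equiv U_0>0 ,
\end{equation}
and $U\le U_0$ between these two points.

The key property of $U$ concerns the width of its well. If $p_-<p_+$ and $U(p_-)=U(p_+)=\theta$, then
\begin{equation}\label{width}
\Delta\equiv\sqrt{p_+}-\sqrt{p_-}\ge\sqrt{\theta/2}.
\end{equation}
To prove this, let $\zeta=(2p-C)/(C-p)>-1$, in terms of which $U=p[\zeta+\ln(1+\zeta)]-C\zeta$. We use the standard Pad\'e bound
\begin{equation}
\ln(1+\zeta)\le\frac{\zeta(6+\zeta)}{6+4\zeta},\qquad \zeta>-1 .
\end{equation}
It holds because the right side minus the left side vanishes at $0$ and has derivative $4\zeta^3/[(1+\zeta)(6+4\zeta)^2]$. Hence
\begin{equation}\label{UG}
U\le\zeta\,(pG-C),\qquad G=\frac{12+5\zeta}{6+4\zeta}>0 .
\end{equation}
At the two points $p_\pm$ we have $-1<\zeta_-<0<\zeta_+$. The numbers $\xi_\pm=1/|\zeta_\pm|\pm5/12$ are therefore positive, and $1/G_\pm=1/2\pm1/(8\xi_\pm)$. Dividing (\ref{UG}) by $|\zeta_\pm|$ and adding the two inequalities eliminates $C$:
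\begin{equation}\label{w1}
\theta\,(\xi_++\xi_-)\le p_+G_+-p_-G_- .
\end{equation}
Furthermore,
\begin{equation}\label{w2}
D\equiv\frac1{G_+}-\frac1{G_-}=\frac1{8\xi_+}+\frac1{8\xi_-}\ge\frac{1}{2(\xi_++\xi_-)} .
\end{equation}
The Cauchy--Schwarz inequality gives
\[
p_+=(\sqrt{p_-}+\Delta)^2\le\Big(\frac1{G_-}+D\Big)\Big(p_-G_-+\frac{\Delta^2}{D}\Big),
\]
that is, $p_+G_+-p_-G_-\le\Delta^2/D$. With (\ref{w1}) and (\ref{w2}) we get $\theta\le2\Delta^2$, which is (\ref{width}).

As in classical mechanics \cite{LL}, the width of a well determines its action integral. We insert
\[
\sqrt{U_0-U}=\int_U^{U_0}\frac{d\theta}{2\sqrt{U_0-\theta}},
\]
exchange the order of integration and use (\ref{width}) to find
\begin{equation}\label{action}
\int_{p_{\min}}^{p_{\max}}\!\sqrt{\frac{U_0-U}{p}}\,dp
=\int_0^{U_0}\!\frac{\Delta(\theta)\,d\theta}{\sqrt{U_0-\theta}}\ge\frac{\pi U_0}{2\sqrt2}.
\end{equation}

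This integral is controlled by $\sigma_x$. For positive $f,f'$ and any $\psi\ge0$,
\begin{align}
(f-f')\ln\frac f{f'}&\ge\frac{2(f-f')^2}{f+f'}\nonumber\\
&\ge2\psi|f-f'|-\psi^2\,\frac{f+f'}2 .
\end{align}
The first inequality is the one underlying thermodynamic speed limits \cite{SFS}. Take for $\psi$ a continuous function of $p_x$, sum over the edges of $x$, and average. The total flux through these edges is $2\gamma_xp_x+\dot p_x$, and $\av{\psi^2\dot p_x}=0$. The absolute currents add up to at least $|\dot p_x|$, and $p_x$ sweeps its range at least twice per period. Therefore
\begin{equation}\label{speed}
\sigma_x\ge\frac4\tau\int_{p_{\min}}^{p_{\max}}\psi(p)\,dp-\av{\gamma_xp_x\psi^2}.
\end{equation}
We choose $\psi=\lambda\sqrt{(U_0-U)/p}$ with $\lambda>0$. By (\ref{action}) and (\ref{Gamma}),
\begin{equation}
\sigma_x\ge\lambda U_0\Big(\frac{\sqrt2\,\pi}{\tau}-\lambda\Gamma\Big)+\lambda^2\av{\gamma_xU}.
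\end{equation}
The value $\lambda=\sqrt2\,\pi/(\Gamma\tau)$ removes the first term and proves (\ref{step2}).

An edge has at most two hidden ends, so $\sum_{x\in H}\sigma_x\le2\sigma$. Inserting (\ref{step2}) in (\ref{step1}), we obtain our second main result. Every pump that satisfies (\ref{Gamma}) obeys
\begin{equation}\label{result2}
\sigma\ \ge\ \frac{\sigma^{\rm cg}}{1+(\Gamma\tau/\pi)^2}.
\end{equation}
This inequality is exact for finite networks and finite periods. It does not require the Poissonian regime, and it allows non-conservative forces inside the pump.

For a whole network, we apply (\ref{result2}) to each pump. On the ordinary edges we apply Jensen's inequality to (\ref{edge}), whose integrand is convex and homogeneous in the two fluxes. With (\ref{P}), this gives
\begin{equation}\label{network}
\sigma_{\rm tot}\ge P\,\sigma_{\min}.
\end{equation}
In the Poissonian regime $P\to1$. Equations (\ref{result1}) and (\ref{network}) thus identify $\sigma_{\min}$ as the infimum of the real entropy production over all hidden pumps that produce a given chain at a given $\Gamma\tau$.

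Equation (\ref{speed}) also allows a comparison with the pump of Ref.~\cite{EP}. Taking $\psi=\lambda/\sqrt p$ and optimizing over $\lambda$ gives
\begin{equation}
\sigma_x\ge\frac{16}{\Gamma\tau^2}\left(\sqrt{p_{\max}}-\sqrt{p_{\min}}\right)^2 .
\end{equation}
In that design two hidden states are filled to $\nu_+\tau$ and $\nu_-\tau$ and then emptied in every cycle. If their residual occupation is neglected, as it is in Ref.~\cite{EP}, the cost is at least $16(\nu_++\nu_-)/(\Gamma\tau)$, whatever the shape of the strokes. The optimum behaves instead as $\pi^2JA/(\Gamma\tau)^2$, which is smaller by a full power of $\Gamma\tau$.

\section{Applications}

\subsection{The optimal synthetase}

The synthetase of Ref.~\cite{EP} has two observable states of equal energy. A pump with effective force $F_{\rm eff}=T\ln(w^{\rm eff}_{21}/w^{\rm eff}_{12})$ drives it from $1$ to $2$. It returns through an ordinary edge, a reaction that stores the free energy $\Delta\mu<F_{\rm eff}$ in a product molecule. Writing $\phi=T\ln(p_2^{\rm st}/p_1^{\rm st})$, we have in the Poissonian regime
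\begin{equation}
T\sigma_0=J(\phi-\Delta\mu),\qquad T\sigma_{\rm tot}^{\rm cg}=J(F_{\rm eff}-\Delta\mu).
\end{equation}
The driving work per molecule is $\Delta\mu+T\sigma_{\rm tot}/J$. Its infimum over all pumps is therefore
\begin{equation}
W_{\min}=\phi+\frac{F_{\rm eff}-\phi}{1+(\Gamma\tau/\pi)^2}.
\end{equation}
When the reaction is much faster than the effective pump rates, $\phi\to\Delta\mu$. The second term is then the entire unavoidable loss.

\subsection{The optimal rotatory motor}

Consider a ring of $L$ states of equal energy, with a pump of effective force $F_{\rm eff}$ on every edge, turning against a load $0<F_{\rm ext}<F_{\rm eff}$ per step \cite{EP}. There are no ordinary edges, so $\sigma_0=0$ and $T\sigma^{\rm cg}_{\rm tot}=LJ(F_{\rm eff}-F_{\rm ext})$. The output power is $LJF_{\rm ext}$, and the input power exceeds it by $T\sigma_{\rm tot}$. The supremum of the efficiency is
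\begin{equation}
\eta_{\max}=\left[1+\frac{F_{\rm eff}-F_{\rm ext}}{K\,F_{\rm ext}}\right]^{-1}.
\end{equation}
At half the stall load, $\eta_{\max}=K/(K+1)$. An autonomous motor is limited to $1/2$, whereas $\Gamma\tau=\pi$ allows $2/3$ and $\Gamma\tau=3\pi$ allows $10/11$. All three motors have the same velocity and the same stepping statistics.

\subsection{Effective affinity under periodic driving}

Our last application involves no hidden states. Consider any periodically driven network in which every state satisfies $\av{\gamma_x}\le\Gamma$. Let $Y_t$ be a current that increases by a constant $\ell_{yx}=-\ell_{xy}$ at each jump from $x$ to $y$, and let $J$ be its mean rate. Following Ref.~\cite{RN}, we call effective affinity a nonzero root $a^*$ of
\begin{equation}
\Lambda(\alpha)=\lim_{t\to\infty}\frac1t\ln\mathbb E\,e^{-\alpha Y_t}.
\end{equation}
At this root the tilted propagator over one period has Perron eigenvalue one. There is thus a positive periodic function $r_x(t)$ that satisfies (\ref{back}) at every state, with $z_{yx}=e^{-a^*\ell_{yx}}r_y/r_x$.

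The derivation of Sec.~\ref{sec:bound} now applies with $H$ equal to the whole network. There are no end states, and $JA$ in (\ref{lhs}) is replaced by $Ja^*$. We obtain
\begin{equation}\label{eff}
a^*J\le\left[1+(\Gamma\tau/\pi)^2\right]\sigma_{\rm tot}.
\end{equation}
For constant rates $\tau$ is arbitrary, and $\tau\to0$ gives the bound of Ref.~\cite{RN}.

The factor in (\ref{eff}) is again optimal. Close the two rows of Sec.~\ref{sec:pump} into rings of fixed length $N>2s_0$, let $Y_t$ be the displacement along them, and let $\epsilon\to0$. Then $\sigma_{\rm tot}=\epsilon J[1+O(\epsilon)]$. For $\alpha$ of order $\epsilon$, choose $v$ so that the right-hand side of (\ref{drift}) is constant up to $O(\epsilon^3)$. This constant is the growth rate of the expectation of $r$, so (\ref{mb}) gives
\begin{equation}
\Lambda(\alpha)=\frac{\Gamma\alpha}{2}\left(\alpha\av{b^2}-\epsilon\av{s^2}\right)+O(\epsilon^3).
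\end{equation}
Hence $a^*J/\sigma_{\rm tot}\to\kappa$, which by (\ref{round}) can be made arbitrarily close to $K$.

\section{Discussion}

We have found the minimal cost of generating Poissonian transitions with a hidden periodic driving. For each pump it equals the coarse grained entropy production divided by $1+(\Gamma\tau/\pi)^2$. A coarse grained estimate thus remains informative when the protocol is unknown, provided $\Gamma\tau$ can be bounded. Conversely, a pump that is measured to dissipate less than its coarse grained value must have a hidden state with $\av{\gamma_x}\tau\ge\pi(\sigma^{\rm cg}/\sigma-1)^{1/2}$.

The sliding pump shows where the gain comes from. Its drift is proportional to $\av{s^2}$, because the bias is synchronized with the sliding and acts on every jump. Its diffusion is proportional to the smaller quantity $\av{b^2}$, because successive jumps tend to undo each other. The observed affinity is set by the ratio of drift to diffusion, and it is enhanced by $\av{s^2}/\av{b^2}$.

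It is essential that each pump joins only two observable states. Take one hidden state and three observable ones, all with the same energy, and connect the hidden state to $1$, $2$ and $3$ in turn, each time with rate $\Gamma$ for a time $\tau/3$. The distribution stays uniform and $\sigma=0$. An excursion from $1$ can end in $3$ only if it survives the contact with $2$, and by symmetry $1\to3$ is as frequent as $2\to1$. Excursions $1\to2$ therefore outnumber excursions $2\to1$ by the factor $e^{\Gamma\tau/3}$, and the coarse grained entropy production is positive. No finite factor can replace $K$ in that situation.

As in Ref.~\cite{EP}, the optimal pumps are tuned to the steady state, and the cost of generating the protocol is not counted. They also need many hidden states and hold the system for long times. Before normalization the hidden probability is $2N^2J/(\Gamma a\av{b^2})$, so a pump closer to the optimum requires slower observable dynamics in order to look Poissonian. The lower bound (\ref{result2}) does not depend on these features. How closely it can be approached with a given number of hidden states, or with a given duration of the excursions, remains open.

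\begin{thebibliography}{99}

\bibitem{Schnakenberg} J. Schnakenberg, Rev. Mod. Phys. \textbf{48}, 571 (1976).

\bibitem{Seifert} U. Seifert, Rep. Prog. Phys. \textbf{75}, 126001 (2012).

\bibitem{Esposito12} M. Esposito, Phys. Rev. E \textbf{85}, 041125 (2012).

\bibitem{EP} M. Esposito and J. M. R. Parrondo, Phys. Rev. E \textbf{91}, 052114 (2015); arXiv:1310.2987.

\bibitem{Parrondo98} J. M. R. Parrondo, Phys. Rev. E \textbf{57}, 7297 (1998).

\bibitem{Raz} O. Raz, Y. Suba\c{s}\i, and C. Jarzynski, Phys. Rev. X \textbf{6}, 021022 (2016).

\bibitem{clocks} A. C. Barato and U. Seifert, Phys. Rev. X \textbf{6}, 041053 (2016).

\bibitem{Proesmans} K. Proesmans and C. Van den Broeck, EPL \textbf{119}, 20001 (2017).

\bibitem{BCFG} A. C. Barato, R. Chetrite, A. Faggionato, and D. Gabrielli, arXiv:1806.07837; arXiv:1810.11894.

\bibitem{KSP} T. Koyuk, U. Seifert, and P. Pietzonka, J. Phys. A \textbf{52}, 02LT02 (2019).

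\bibitem{KS} T. Koyuk and U. Seifert, Phys. Rev. Lett. \textbf{122}, 230601 (2019).

\bibitem{estimators} A. M. Maier, J. Deg\"unther, J. van der Meer, and U. Seifert, arXiv:2406.12657; P. E. Harunari, C. E. Fiore, and A. C. Barato, arXiv:2406.12792; P. Raux, A. M. Maier, and U. Seifert, arXiv:2608.03619.

\bibitem{SFS} N. Shiraishi, K. Funo, and K. Saito, Phys. Rev. Lett. \textbf{121}, 070601 (2018).

\bibitem{OT} A. Dechant, J. Phys. A \textbf{55}, 094001 (2022); T. Van Vu and K. Saito, Phys. Rev. X \textbf{13}, 011013 (2023).

\bibitem{MBG} K. Macieszczak, K. Brandner, and J. P. Garrahan, Phys. Rev. Lett. \textbf{121}, 130601 (2018), and its Supplemental Material; arXiv:1803.01904.

\bibitem{RN} A. Raghu and I. Neri, arXiv:2406.08926.

\bibitem{Taylor} E. J. Watson, J. Fluid Mech. \textbf{133}, 233 (1983); C. Van den Broeck, Physica A \textbf{168}, 677 (1990).

\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{Mechanics}, 3rd ed. (Pergamon, Oxford, 1976), \S 12.

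\end{thebibliography}

\end{document}
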